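\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Uniform doubling beyond step two]{The uniform doubling constant of a Carnot group can exceed $2^Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform doubling constant $D(G)$ of a Lie group $G$ is the supremum of the volume doubling constants of its left-invariant Riemannian metrics. If $G$ is simply connected and nilpotent, of homogeneous dimension $Q$, then $D(G)$ is finite by a theorem of Eldredge, Gordina and Saloff-Coste. Bi and Zhang proved that $D(G)=2^Q$ in step two. We show that this formula fails in every higher step. We give an explicit sequence of Carnot groups of step three, with two-dimensional third layer, along which $D(G)/2^Q$ tends to infinity. We deduce that in each step $s\geq 3$ there are Carnot groups of arbitrarily large dimension with $D(G)\geq (2+c)^Q$, where $c>0$ is absolute. In the other direction, $D(G)\leq 2^{(s+1)Q}$ in step $s$. The examples rest on a concentration phenomenon: almost all of the volume is reached along curves whose projections to a fixed plane are close to one of four parabolic arcs, and along these arcs a direction of the third layer almost cancels at one particular scale.
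\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform doubling on Lie groups}
How much can the volume of a ball increase when its radius is doubled, if we are free to choose any left-invariant geometry on a given group? Let $G$ be a connected Lie group with a left-invariant Riemannian metric $g$. Write $d_g$ for the distance and $V_g(r)$ for the volume of a ball of radius $r$, and set
\[
D_g:=\sup_{r>0}\frac{V_g(2r)}{V_g(r)},\qquad D(G):=\sup_g D_g,
\]
where the second supremum runs over all left-invariant Riemannian metrics. The group is \emph{uniformly doubling} if $D(G)<\infty$. This notion is due to Eldredge, Gordina and Saloff-Coste \cite{EGS18}, who proved that $SU(2)$ is uniformly doubling. They also showed that $D(G)$ controls the constants in Poincar\'e inequalities, Harnack inequalities and heat kernel bounds for all these metrics at once, although the metrics have no common lower Ricci bound.

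\subsection{Nilpotent groups and the constant $2^Q$}
Let $G$ be simply connected and nilpotent of step $s$, and let $\fr g=\fr g^1\supset\dots\supset\fr g^s\supset\fr g^{s+1}=0$ be the lower central series of its Lie algebra. The \emph{homogeneous dimension} of $G$ is
\[
Q=Q(G):=\sum_{k=1}^s k\dim(\fr g^k/\fr g^{k+1}).
\]
By a theorem of Guivarc'h \cite{Gui73}, for each $g$ the ratio $V_g(r)/r^Q$ stays between two positive constants for $r\geq 1$. Hence $D_g\geq 2^Q$. Recall that $G$ is a \emph{Carnot group} if $\fr g=\fr g_1\oplus\dots\oplus\fr g_s$ with $[\fr g_1,\fr g_k]=\fr g_{k+1}$ for all $k$, where $\fr g_{s+1}=0$.

Bi and Li \cite{BL26} obtained uniform doubling for a class of left-invariant metrics on Heisenberg groups. Bi and Zhang then treated all metrics in step two, and found the exact constant.

\begin{theorem}\label{BZTheorem}\emph{(\cite{BZ26})} If $G$ is a Carnot group of step two, then $D(G)=2^Q$.
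\end{theorem}

Most recently, Eldredge, Gordina and Saloff-Coste \cite{EGS26} proved that $D(G)$ is finite for nilpotent groups of every step. These results lead to the following question which, to our knowledge, has not been answered.

\medskip
\begin{center}
\emph{Does the formula $D(G)=2^Q$ remain true in step three and higher?}
\end{center}
\medskip

There are two reasons to expect that it does. First, if $G$ is a Carnot group whose layers are $g$-orthogonal, then the dilation by $\frac12$ is $\frac12$-Lipschitz and multiplies volumes by $2^{-Q}$, so $D_g=2^Q$ in any step. Secondly, ball-box estimates (\cite{NSW85}, \cite{Kar94}) compare $V_g(r)$ with a polynomial in $r$ of degree $Q$ with non-negative coefficients, and every such polynomial has doubling constant $2^Q$. Neither argument is conclusive. From step three on the layers cannot always be chosen orthogonal, and ball-box estimates hold only up to multiplicative constants.

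\subsection{Main results: the formula fails from step three on}
We answer the question in the negative, even for Carnot groups. For $m\geq 1$, let $G_m$ be the simply connected group whose Lie algebra has the basis
\[
X,\ Y;\qquad U_j,\ U_j',\ V_j,\ V_j',\ V_j''\quad(1\leq j\leq m);\qquad A_\pm,\ B_\pm,\ A_\pm',\ B_\pm',\ C_\pm,
\]
and, up to antisymmetry, the following non-zero brackets of basis vectors:
\begin{gather}
[X,U_j]=U_j',\qquad [X,V_j]=V_j',\qquad [Y,V_j]=V_j'',\label{brackets2}\\
[X,A_\pm]=[Y,B_\pm]=A_\pm',\qquad [X,B_\pm]=B_\pm',\qquad [X,A_\pm']=[Y,B_\pm']=C_\pm.\label{brackets3}
\end{gather}
This is a metabelian Carnot group of step three. Its layers have dimensions $2m+6$, $3m+4$ and $2$, so that
\[
Q(G_m)=8m+20.
\]
Modulo an ideal of dimension ten, $G_m$ has step two. Nevertheless, Theorem \ref{BZTheorem} does not extend to these groups even up to a constant factor.

\begin{theorem}\label{MainTheorem}
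We have $D(G_m)/2^{Q(G_m)}\to\infty$ as $m\to\infty$.
\end{theorem}

The proof is compatible with direct products, and this makes the excess exponential in $Q$.

\begin{theorem}\label{ExpTheorem}
There is an absolute constant $c>0$ such that, for every $s\geq 3$, there exist Carnot groups $G$ of step $s$ and of arbitrarily large dimension, carrying left-invariant Riemannian metrics $g$ with
\[
D_g\geq (2+c)^{Q(G)}.
\]
In particular, the formula $D(G)=2^Q$ holds for all Carnot groups of step $s$ if and only if $s\leq 2$.
\end{theorem}

\subsection{Applications}
Theorem \ref{ExpTheorem} limits the accuracy of any Bishop--Gromov or ball-box comparison on nilpotent groups.

\begin{corol}\label{Applications}
Let $(G,g)$ be as in Theorem \ref{ExpTheorem}.

\noindent 1. If $V_g(r)/r^N$ is non-increasing, then $N\geq Q\log_2(2+c)$.

\noindent 2. If $\widetilde V$ is a positive function such that $\widetilde V(r)/r^Q$ is non-increasing, and $0<b_1\leq V_g(r)/\widetilde V(r)\leq b_2$ for all $r>0$, then $b_2/b_1\geq(1+\frac c2)^Q$.
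\end{corol}

Part 2 applies, for instance, to all polynomials of degree at most $Q$ with non-negative coefficients, and to all continuous piecewise monomials with exponents at most $Q$.

\subsection{An upper bound in every step}
For a fixed step, exponential dependence on $Q$ is the worst that can occur.

\begin{theorem}\label{UpperTheorem}
If $G$ is simply connected and nilpotent of step $s$, then $D(G)\leq 2^{(s+1)Q}$.
\end{theorem}

The finiteness of $D(G)$, and the use of a lifting to prove it, are due to \cite{EGS26}; liftings to Carnot groups go back to \cite{RS76}. We include a short proof in order to obtain the dependence on $Q$.

Let $\kappa_s$ be the supremum of $D(G)^{1/Q(G)}$ over all simply connected nilpotent groups of step $s$. Then $\kappa_1=\kappa_2=2$, whereas our results give
\[
2+c\leq\kappa_s\leq 2^{s+1},\qquad s\geq 3.
\]
We do not determine $\kappa_s$ for $s\geq3$, and we do not know whether it is bounded in $s$. Our argument uses compactness, so it gives no numerical value for $c$ or for the dimension of the first counterexample.

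\subsection{Methodology and organization of the paper}
In Section \ref{SectionPrel}, we replace volumes of balls by Gaussian integrals of the distance. We also describe a class of groups $\R^2\ltimes\R^N$ whose distance is expressed through Gram matrices of polynomials along plane curves.

In Section \ref{SectionVariational}, we solve a variational problem attached to the brackets \eqref{brackets2}. Its solutions are four arcs of parabolas.

In Section \ref{SectionConcentration}, we show that when these brackets are repeated many times, the Gaussian integral is carried by curves close to dilates of the four arcs. An additional block of fixed dimension then contributes only through its Gram determinant along those dilates (Proposition \ref{Concentration}).

In Section \ref{SectionBlocks}, we choose the additional block so that it almost contains the equations of the parabolas. These equations are not homogeneous. The Gram determinant is therefore close to zero on the four arcs, but not on their dilates by $2$.

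Theorems \ref{MainTheorem} and \ref{ExpTheorem} and Corollary \ref{Applications} are proved in Section \ref{SectionProofs}, and Theorem \ref{UpperTheorem} in Section \ref{SectionUpper}.

\section{Preliminaries and notation}\label{SectionPrel}

\subsection{Gaussian integrals}
Let $G$ be a simply connected nilpotent group with a left-invariant Riemannian metric $g$. Only ratios of volumes matter, so we may compute $V_g$ with any fixed Haar measure $\mu$. For $t>0$, set
\[
Z_g(t):=\int_G e^{-d_g(e,h)^2/t}\,d\mu(h)=\int_0^\infty V_g(\sqrt{tu})\,e^{-u}\,du.
\]
This is finite because $G$ has polynomial growth. The second expression gives
\begin{equation}\label{DZ}
1\leq\frac{Z_g(4t)}{Z_g(t)}\leq D_g.
\end{equation}
Squared distances add in a Riemannian product, and hence
\begin{equation}\label{Zproduct}
Z_{g\oplus g'}(t)=Z_g(t)Z_{g'}(t).
\end{equation}

For a positive semidefinite $N\times N$ matrix $W$ and $\xi\in\R^N$, put
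\[
W^*(\xi):=\sup_{w\in\R^N}\big(2\langle w,\xi\rangle-\langle w,Ww\rangle\big)\in[0,\infty].
\]
If $W$ is invertible then $W^*(\xi)=\langle\xi,W^{-1}\xi\rangle$, and in general $W^*=\infty$ outside the range of $W$. In both cases,
\begin{equation}\label{Gauss}
\int_{\R^N}e^{-W^*(\xi)/t}\,d\xi=(\pi t)^{N/2}\sqrt{\det W}.
\end{equation}
As a function of $W$, the quantity $W^*(\xi)$ is non-increasing and lower semicontinuous.

\subsection{Groups defined by spaces of polynomials}
We write $z=(x,y)$ for points of $\R^2$. A \emph{block} is a finite-dimensional space $P$ of polynomial maps from $\R^2$ to a Euclidean space, which is stable under $\partial_x$ and $\partial_y$, together with a basis $f_1,\dots,f_N$. The basis identifies both $P$ and its dual $P^*$ with $\R^N$. The direct sum of two blocks consists of maps into the orthogonal sum of the two target spaces, and $P^m$ denotes the direct sum of $m$ copies of $P$.

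A block is stable under the translations $T_zf:=f(\,\cdot+z)$, which act unipotently. Thus the law
\[
(z,\xi)(z',\xi'):=(z+z',\ \xi+\xi'\circ T_z)
\]
makes $G(P):=\R^2\times P^*$ a simply connected nilpotent group, on which Lebesgue measure is a Haar measure. Its Lie algebra is $\R X\oplus\R Y\oplus P^*$, where $P^*$ is an abelian ideal and
\begin{equation}\label{LieP}
[X,Y]=0,\qquad [X,\xi]=\xi\circ\partial_x,\qquad [Y,\xi]=\xi\circ\partial_y.
\end{equation}

\subsection{Curves and Gram matrices}\label{Curves}
Let $\cC$ be the set of absolutely continuous curves $\gamma:[0,1]\to\R^2$ with $\gamma(0)=0$ and finite energy
\[
E(\gamma):=\int_0^1|\gamma'(u)|^2\,du.
\]
The \emph{Gram matrix} of a block $P$ along $\gamma\in\cC$ is
\[
W^P_\gamma:=\Big(\int_0^1\big\langle f_i(\gamma(u)),f_j(\gamma(u))\big\rangle\,du\Big)_{i,j=1}^N.
\]
The Gram matrix of a direct sum is block diagonal. We will use three elementary facts.
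\begin{itemize}
\item[(a)] We have $|\gamma(u)|^2\leq E(\gamma)$, so the entries of $W^P_\gamma$ are bounded by a polynomial in $E(\gamma)$.
\item[(b)] The matrix $W_\gamma^P$ depends continuously on $\gamma$ in the uniform norm.
\item[(c)] A sequence in $\cC$ of bounded energy has a subsequence converging uniformly to a curve in $\cC$, and $E$ is lower semicontinuous under uniform convergence.
\end{itemize}

We define
\begin{align*}
\rho_P(z,\xi)&:=\inf\big\{E(\gamma)+(W^P_\gamma)^*(\xi):\ \gamma\in\cC,\ \gamma(1)=z\big\},\\
Z_P(t)&:=\int_{G(P)}e^{-\rho_P(z,\xi)/t}\,dz\,d\xi.
\end{align*}

\subsection{Approximation by Riemannian metrics}
The function $\rho_P$ is the square of a sub-Riemannian distance from the identity. The next lemma combines the usual Riemannian approximation of such a distance (see \cite{Gro96}) with the minimum energy formula of linear control theory (see \cite{Bro70}).

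\begin{lemma}\label{Approximation}
For every block $P$, there are left-invariant Riemannian metrics $g_\eta$ on $G(P)$, $0<\eta\leq1$, such that $d_{g_\eta}(e,\cdot)^2$ increases pointwise to $\rho_P$ as $\eta\downarrow0$. Consequently $\rho_P$ is measurable, and $Z_{g_\eta}(t)\to Z_P(t)<\infty$ for every $t>0$.
\end{lemma}

\begin{proof}
Give $P$ the Euclidean norm $\|f\|_\eta^2:=|f(0)|^2+\eta\|f\|^2$, where $\|f\|$ is the norm of the coordinate vector of $f$. Let $g_\eta$ be the left-invariant metric for which $X,Y$ are orthonormal and orthogonal to $P^*$, and $P^*$ carries the dual norm.

Let $(\gamma(u),\xi(u))$, $0\leq u\leq1$, be a curve starting at $e$. Its velocity, translated back to $e$, is $(\gamma'(u),v(u))$, where $\xi'(u)=v(u)\circ T_{\gamma(u)}$. Its energy is $E(\gamma)+\|v\|_{L^2}^2$, and
\[
\xi(1)=Lv:=\int_0^1v(u)\circ T_{\gamma(u)}\,du.
\]
The transpose of $L$ sends $f\in P$ to the function $u\mapsto T_{\gamma(u)}f$, whose squared $L^2$ norm is
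\[
\int_0^1\|T_{\gamma(u)}f\|_\eta^2\,du=\big\langle f,(W^P_\gamma+\eta S_\gamma)f\big\rangle.
\]
Here $S_\gamma$ is the positive definite matrix of the form $\int_0^1\|T_{\gamma(u)}f\|^2du$. Hence, for fixed $\gamma$, the least value of $\|v\|^2_{L^2}$ subject to $Lv=\xi$ is $(W^P_\gamma+\eta S_\gamma)^*(\xi)$. The squared distance is the infimum of the energy, so
\[
d_{g_\eta}\big(e,(z,\xi)\big)^2=\inf\big\{E(\gamma)+(W^P_\gamma+\eta S_\gamma)^*(\xi):\ \gamma\in\cC,\ \gamma(1)=z\big\}.
\]

As $\eta\downarrow0$, this quantity increases to a limit $\ell\leq\rho_P(z,\xi)$. Suppose that $\ell<\infty$, and choose $\gamma_\eta$ attaining the infimum to within $\eta$. These curves have bounded energy. By (c), they converge uniformly along a sequence $\eta\to0$ to some $\gamma\in\cC$ with $\gamma(1)=z$. Along this sequence $W^P_{\gamma_\eta}+\eta S_{\gamma_\eta}\to W^P_\gamma$, so lower semicontinuity gives $E(\gamma)+(W^P_\gamma)^*(\xi)\leq\ell$. Thus $\ell=\rho_P(z,\xi)$. The last assertion follows by dominated convergence, since $Z_{g_1}(t)<\infty$.
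\end{proof}

\section{A variational problem for plane curves}\label{SectionVariational}

Throughout the rest of the paper, $H$ denotes the five-dimensional block
\[
H:=\operatorname{span}\{1,x\}\oplus\operatorname{span}\{1,x,y\},
\]
with the indicated basis. By \eqref{LieP}, the Lie algebra of $G(H^m)$ is given, in the dual basis, by the brackets \eqref{brackets2}.

For $\lambda>0$ we have $W^H_{\lambda\gamma}=\Lambda W^H_\gamma\Lambda$, where $\Lambda=\operatorname{diag}(1,\lambda,1,\lambda,\lambda)$. Therefore the linear map $(z,\xi_1,\dots,\xi_m)\mapsto(\lambda z,\lambda\Lambda\xi_1,\dots,\lambda\Lambda\xi_m)$ multiplies $\rho_{H^m}$ by $\lambda^2$. Its determinant is $\lambda^{8m+2}$, and so
\begin{equation}\label{Homogeneity}
Z_{H^m}(\lambda^2t)=\lambda^{8m+2}Z_{H^m}(t).
\end{equation}

Consider the functional
\[
F_\lambda(\gamma):=\exp\Big(-\frac{E(\gamma)}{\pi^2\lambda^2}\Big)\det W^H_\gamma,\qquad\gamma\in\cC,
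\]
and let $\cO\subset\cC$ consist of the four curves
\begin{equation}\label{Arcs}
u\mapsto\Big(2\sigma_1(\cos\pi u-1),\ \frac{\sigma_2}{\sqrt2}(\cos2\pi u-1)\Big),\qquad\sigma_1,\sigma_2\in\{1,-1\}.
\end{equation}

\begin{prop}\label{Variational}
The maximum of $F_\lambda$ on $\cC$ is $M_\lambda:=\lambda^6e^{-3}$, and it is attained exactly on $\lambda\cO$. Moreover, for every $\epsilon>0$, the supremum of $F_\lambda$ over
\[
\Gamma_{\lambda,\epsilon}:=\{\gamma\in\cC:\ \|\gamma-\lambda\omega\|_\infty\geq\epsilon\ \text{ for all }\omega\in\cO\}
\]
is strictly smaller than $M_\lambda$.
\end{prop}

\begin{proof}
Since $F_\lambda(\lambda\gamma)=\lambda^6F_1(\gamma)$, we may assume that $\lambda=1$. Expand the coordinates of $\gamma$ in cosine series,
\[
x(u)=a_0+\sqrt2\sum_{k\geq1}a_k\cos k\pi u,\qquad y(u)=b_0+\sqrt2\sum_{k\geq1}b_k\cos k\pi u.
\]
All sums below run over positive indices. We have $E(\gamma)=\pi^2(\alpha+\beta)$, where $\alpha:=\sum k^2a_k^2$ and $\beta:=\sum k^2b_k^2$. The Gram determinants of $(1,x)$ and $(1,x,y)$ are, respectively,
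\[
\Delta_1=\sum_k a_k^2\qquad\text{and}\qquad\Delta_2=\sum_{j<k}(a_jb_k-a_kb_j)^2,
\]
where the second formula is Lagrange's identity. Clearly $\Delta_1\leq\alpha$. Applying the same identity to the sequences $(ka_k)$ and $(kb_k)$, we get
\begin{equation}\label{Lagrange}
\alpha\beta=\Big(\sum_kk^2a_kb_k\Big)^2+\sum_{j<k}j^2k^2(a_jb_k-a_kb_j)^2\geq4\Delta_2.
\end{equation}
Therefore,
\[
F_1(\gamma)=e^{-\alpha-\beta}\Delta_1\Delta_2\leq\tfrac14\big(\alpha^2e^{-\alpha}\big)\big(\beta e^{-\beta}\big)\leq e^{-3}.
\]

Equality holds if and only if $\alpha=2$, $\beta=1$, $\Delta_1=\alpha$, and equality holds in \eqref{Lagrange}. The conditions on $\alpha$ say that $a_1^2=2$ and $a_k=0$ for $k\geq2$. Given this, equality in \eqref{Lagrange} says that $b_1=0$ and $b_k=0$ for $k\geq3$, and then $\beta=1$ says that $b_2^2=\frac14$. Together with $\gamma(0)=0$, these conditions describe exactly the curves \eqref{Arcs}.

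For the last assertion, suppose that $\gamma_n\in\Gamma_{1,\epsilon}$ and $F_1(\gamma_n)\to e^{-3}$. By (a), the energies $E(\gamma_n)$ are bounded. By (b) and (c), a subsequence converges uniformly to a curve $\gamma$ with $F_1(\gamma)\geq e^{-3}$. Then $\gamma$ lies in both $\cO$ and $\Gamma_{1,\epsilon}$, a contradiction.
\end{proof}

\section{Concentration of the Gaussian integral}\label{SectionConcentration}

In this section, we fix $\lambda>0$ and a block $R$ of dimension $N\geq0$, and we put
\[
t_m:=\frac{2\pi^2\lambda^2}{m}.
\]
With this choice,
\begin{equation}\label{Choice}
e^{-E(\gamma)/t_m}\sqrt{\det W_\gamma^{H^m}}=F_\lambda(\gamma)^{m/2}.
\end{equation}
Constants in this section may depend on all the fixed data, but not on $m$. Our aim is the following estimate.

\begin{prop}\label{Concentration}
The ratios
\[
J_m:=\frac{Z_{H^m\oplus R}(t_m)}{(\pi t_m)^{N/2}\,Z_{H^m}(t_m)}
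\]
satisfy
\[
\min_{\omega\in\cO}\sqrt{\det W^R_{\lambda\omega}}\ \leq\ \liminf_{m\to\infty}J_m\ \leq\ \limsup_{m\to\infty}J_m\ \leq\ \sum_{\omega\in\cO}\sqrt{\det W^R_{\lambda\omega}}.
\]
\end{prop}

The proof needs two lemmas. The first bounds the denominator from below.

\begin{lemma}\label{Denominator}
For every $M\in(0,M_\lambda)$ there is $c_0>0$ such that
\[
Z_{H^m}(t_m)\geq c_0\,(\pi t_m)^{5m/2}M^{m/2},\qquad m\geq1.
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\cO$. For $z\in\R^2$, the curve $\gamma_z(u):=\lambda\omega(u)+u(z-\lambda\omega(1))$ ends at $z$. The function $z\mapsto F_\lambda(\gamma_z)$ is continuous and equals $M_\lambda$ at $z=\lambda\omega(1)$, so it is at least $M$ on some disc. For $z$ in this disc, use $\gamma_z$ in the definition of $\rho_{H^m}$ and integrate in $\xi$ by \eqref{Gauss} and \eqref{Choice}. The lemma follows, with $c_0$ the area of the disc.
\end{proof}

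The second lemma shows that all the curves far from $\lambda\cO$, taken together, make a negligible contribution.

\begin{lemma}\label{Far}
Let $\epsilon>0$. There are measurable functions $h_m\geq0$ on $G(H^m\oplus R)$ such that
\begin{equation}\label{Majorant}
\exp\Big(-\frac{E(\gamma)+(W_\gamma^{H^m\oplus R})^*(\xi)}{t_m}\Big)\leq h_m(\gamma(1),\xi)
\end{equation}
for all $\gamma\in\Gamma_{\lambda,\epsilon}$ and all $\xi$, and
\[
\int h_m=o\big((\pi t_m)^{N/2}Z_{H^m}(t_m)\big)\qquad\text{as }m\to\infty.
\]
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$, set
\[
F^\eta(\gamma):=\exp\Big(\frac{\eta-E(\gamma)}{\pi^2\lambda^2}\Big)\det(W^H_\gamma+\eta I).
\]
By (a), $F^\eta\to F_\lambda$ uniformly on $\cC$ as $\eta\to0$. Proposition \ref{Variational} therefore allows us to fix $\eta$ so that
\[
M':=\sup_{\Gamma_{\lambda,\epsilon}}F^\eta<M_\lambda.
\]

The triple $(E(\gamma),W^H_\gamma,W^R_\gamma)$ lies in a Euclidean space that does not depend on $m$. Divide this space into congruent cubes, so small that whenever the triples of $\gamma$ and $\tilde\gamma$ lie in the same cube,
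\[
|E(\gamma)-E(\tilde\gamma)|\leq\eta,\qquad W^H_\gamma\leq W^H_{\tilde\gamma}+\eta I,\qquad W^R_\gamma\leq W^R_{\tilde\gamma}+\eta I.
\]
For each cube that contains the triple of a curve in $\Gamma_{\lambda,\epsilon}$, choose one such curve $\gamma_i$, and put $E_i:=E(\gamma_i)$. By (a), the number of indices $i$ with $E_i\leq k$ is bounded by a polynomial in $k$. Define
\[
h_m(z,\xi):=\sum_i\mathbf 1_{\{|z|^2\leq E_i+\eta\}}\exp\Big(-\frac{E_i-\eta+(W^{H^m\oplus R}_{\gamma_i}+\eta I)^*(\xi)}{t_m}\Big).
\]
If $\gamma\in\Gamma_{\lambda,\epsilon}$ belongs to the same cube as $\gamma_i$, then the $i$-th term alone gives \eqref{Majorant}. By \eqref{Gauss},
\begin{align*}
\int h_m&=(\pi t_m)^{(5m+N)/2}\sum_i\pi(E_i+\eta)\,F^\eta(\gamma_i)^{m/2}\sqrt{\det(W^R_{\gamma_i}+\eta I)}\\
&\leq(\pi t_m)^{(5m+N)/2}(M')^{(m-1)/2}\sum_i\pi(E_i+\eta)\sqrt{F^\eta(\gamma_i)\det(W^R_{\gamma_i}+\eta I)}.
\end{align*}
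The last series does not depend on $m$. It converges, because its terms decay exponentially in $E_i$ while their number grows polynomially. It remains to apply Lemma \ref{Denominator} with some $M\in(M',M_\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Concentration}]
Write $t=t_m$, $\rho=\rho_{H^m\oplus R}$ and $\rho_0=\rho_{H^m}$. Denote points of $G(H^m\oplus R)$ by $(z,\xi,\zeta)$, with $\xi\in(H^m)^*$ and $\zeta\in R^*$. Let $b$ be the minimum in the statement, and let $\eta>0$. By (b), there is $\epsilon>0$ such that, if $\omega\in\cO$ and $\|\gamma-\lambda\omega\|_\infty<\epsilon$, then
\begin{equation}\label{Near}
W^R_\gamma\leq W^R_{\lambda\omega}+\eta I\qquad\text{and}\qquad\sqrt{\det W^R_\gamma}\geq b_\eta:=\max\{b-\eta,0\}.
\end{equation}

We start with the upper bound. Every curve either lies in $\Gamma_{\lambda,\epsilon}$ or satisfies \eqref{Near} for some $\omega$. Hence, with $h_m$ as in Lemma \ref{Far},
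\[
e^{-\rho(z,\xi,\zeta)/t}\leq h_m(z,\xi,\zeta)+e^{-\rho_0(z,\xi)/t}\sum_{\omega\in\cO}e^{-(W^R_{\lambda\omega}+\eta I)^*(\zeta)/t}.
\]
Integrating and using \eqref{Gauss}, we obtain
\[
\limsup_{m\to\infty}J_m\leq\sum_{\omega\in\cO}\sqrt{\det(W^R_{\lambda\omega}+\eta I)}.
\]

For the lower bound, let $h_m^0$ be the function on $G(H^m)$ that Lemma \ref{Far} provides for the zero block. Fix $(z,\xi)$. If $\gamma\notin\Gamma_{\lambda,\epsilon}$ and $\gamma(1)=z$, then \eqref{Gauss} and \eqref{Near} give
\[
\int_{R^*}e^{-\rho(z,\xi,\zeta)/t}\,d\zeta\geq(\pi t)^{N/2}\,b_\eta\exp\Big(-\frac{E(\gamma)+(W^{H^m}_\gamma)^*(\xi)}{t}\Big).
\]
The supremum of the last exponential over all curves ending at $z$ is $e^{-\rho_0(z,\xi)/t}$, while its supremum over those in $\Gamma_{\lambda,\epsilon}$ is at most $h^0_m(z,\xi)$. It follows that
\[
\int_{R^*}e^{-\rho(z,\xi,\zeta)/t}\,d\zeta\geq(\pi t)^{N/2}\,b_\eta\big(e^{-\rho_0(z,\xi)/t}-h_m^0(z,\xi)\big).
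\]
Integration in $(z,\xi)$ yields $\liminf J_m\geq b_\eta$. Letting $\eta\to0$ in both bounds completes the proof.
\end{proof}

\section{A block of step three that degenerates at one scale}\label{SectionBlocks}

For $\delta\geq0$, let $R_\delta^{\pm}$ be the space of maps $\R^2\to\R^2$ with the basis
\begin{equation}\label{Basis}
(1,0),\qquad \big(x,\tfrac{\delta}{2}y\big),\qquad f_\pm:=\big(x^2\pm\sqrt8\,y,\ \delta xy\big),\qquad(0,1),\qquad(0,x).
\end{equation}
We have
\begin{equation}\label{Derivatives}
\partial_xf_\pm=(2x,\delta y),\quad\partial_yf_\pm=(\pm\sqrt8,\delta x),\quad\partial_x^2f_\pm=(2,0),\quad\partial_x\partial_yf_\pm=(0,\delta),
\end{equation}
so $R^\pm_\delta$ is a block. We set $R_\delta:=R^+_\delta\oplus R^-_\delta$, which has dimension ten. The first components in \eqref{Basis} produce the cancellation that we need. The second components serve to make the group a Carnot group.

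\begin{lemma}\label{Isomorphism}
For every $\delta>0$, the group $G(H^m\oplus R_\delta)$ is isomorphic to $G_m$.
\end{lemma}

\begin{proof}
For $\delta>0$, relations \eqref{Derivatives} show that
\[
\partial_x^2f_\pm,\qquad\partial_x\partial_yf_\pm,\qquad\partial_xf_\pm,\qquad\partial_yf_\pm,\qquad f_\pm
\]
is a basis of $R_\delta^\pm$. Let $A_\pm,B_\pm,A'_\pm,B'_\pm,C_\pm$ be the dual basis, in this order. Since $\partial_y^2f_\pm$ and all third derivatives of $f_\pm$ vanish, formula \eqref{LieP} gives exactly the brackets \eqref{brackets3}. As noted in Section \ref{SectionVariational}, the summand $H^m$ gives the brackets \eqref{brackets2}.
\end{proof}

Thus varying $\delta>0$ changes the geometry but not the group. The Gram determinants below are computed in the basis \eqref{Basis}.

\begin{lemma}\label{Determinant}
For every $\omega\in\cO$ and $\lambda>0$,
\[
\lim_{\delta\to0}\sqrt{\det W^{R_\delta}_{\lambda\omega}}=8\lambda^6\,|\lambda^2-1|.
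\]
\end{lemma}

\begin{proof}
The Gram matrix is a polynomial in $\delta$, so it suffices to evaluate it at $\delta=0$. In that case,
\[
R_0^\pm=\operatorname{span}\{1,\ x,\ x^2\pm\sqrt8\,y\}\oplus\operatorname{span}\{1,x\}.
\]
Along $\lambda\omega$, the functions $1$ and $x$ span the same space as $1$ and $\cos\pi u$, and their Gram determinant is $2\lambda^2$. Modulo this space, \eqref{Arcs} gives
\[
x^2\pm\sqrt8\,y\equiv2\lambda(\lambda\pm\sigma_2)\cos2\pi u.
\]
The right-hand side is orthogonal to $1$ and $\cos\pi u$ in $L^2[0,1]$, and its squared norm is $2\lambda^2(\lambda\pm\sigma_2)^2$. Hence
\[
\det W^{R_0^\pm}_{\lambda\omega}=(2\lambda^2)^2\cdot2\lambda^2(\lambda\pm\sigma_2)^2=8\lambda^6(\lambda\pm\sigma_2)^2.
\]
The product of these two determinants is $64\lambda^{12}(\lambda^2-1)^2$.
\end{proof}

\section{Proof of Theorems \ref{MainTheorem} and \ref{ExpTheorem}}\label{SectionProofs}

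Both theorems follow from the next statement.

\begin{prop}\label{Ratio}
For every $K>0$ and all sufficiently large $m$, there exist a left-invariant Riemannian metric $g$ on $G_m$ and a number $t>0$ such that
\[
Z_g(4t)>K\,2^{Q(G_m)}Z_g(t).
\]
\end{prop}

\begin{proof}
For $\delta>0$, set
\[
a_\delta:=\delta+\sum_{\omega\in\cO}\sqrt{\det W^{R_\delta}_{\omega}},\qquad b_\delta:=\min_{\omega\in\cO}\sqrt{\det W^{R_\delta}_{2\omega}}.
\]
By Lemma \ref{Determinant}, we have $a_\delta\to0$ and $b_\delta\to1536$ as $\delta\to0$. Fix $\delta>0$ with $b_\delta>2^9Ka_\delta$.

Let $P:=H^m\oplus R_\delta$ and $t:=2\pi^2/m$. We apply Proposition \ref{Concentration}, with $N=10$, once for $\lambda=1$ and once for $\lambda=2$. For all large $m$, it gives
\[
Z_P(t)\leq a_\delta\,(\pi t)^5Z_{H^m}(t)
\]
and, in view of \eqref{Homogeneity},
\[
Z_P(4t)\geq\frac{b_\delta}{2}\,(4\pi t)^5Z_{H^m}(4t)=2^{8m+11}\,b_\delta\,(\pi t)^5Z_{H^m}(t).
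\]
Since $Z_{H^m}(t)>0$ and $Q(G_m)=8m+20$, the choice of $\delta$ implies that
\[
Z_P(4t)>K\,2^{Q(G_m)}Z_P(t).
\]
By Lemma \ref{Approximation}, this strict inequality also holds with $Z_{g_\eta}$ in place of $Z_P$, once $\eta$ is small enough. By Lemma \ref{Isomorphism}, $g_\eta$ is a left-invariant Riemannian metric on $G_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Given $K$, Proposition \ref{Ratio} and inequality \eqref{DZ} show that $D(G_m)>K\,2^{Q(G_m)}$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExpTheorem}]
Fix $m$, a metric $g_0$ on $G_m$ and $t>0$ as in Proposition \ref{Ratio} with $K=2$. Put $Q_0:=Q(G_m)$, and define $c>0$ by
\[
2+c=2^{1+\frac1{2Q_0}}.
\]
Given $s\geq3$, let $L$ be any Carnot group of step $s$, with any left-invariant Riemannian metric. For $k\geq1$, the group $G:=(G_m)^k\times L$ is a Carnot group of step $s$, and $Q(G)=kQ_0+Q(L)$. Let $g$ be the product metric. By \eqref{DZ} and \eqref{Zproduct},
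\[
D_g\geq\frac{Z_g(4t)}{Z_g(t)}\geq\Big(\frac{Z_{g_0}(4t)}{Z_{g_0}(t)}\Big)^k\geq2^{k(Q_0+1)}.
\]
As $k\to\infty$, the ratio $k(Q_0+1)/Q(G)$ tends to $1+1/Q_0$. Hence $D_g\geq(2+c)^{Q(G)}$ for all large $k$.

For the last assertion, it remains to note that the formula $D(G)=2^Q$ holds in step one, where all left-invariant metrics are Euclidean, and in step two by Theorem \ref{BZTheorem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Applications}]
The hypothesis of part 1 gives $D_g\leq2^N$, and that of part 2 gives $D_g\leq2^Qb_2/b_1$. Both conclusions now follow from $D_g\geq(2+c)^Q$.
\end{proof}

\section{Proof of Theorem \ref{UpperTheorem}}\label{SectionUpper}

We lift the metric to a Carnot group whose homogeneous dimension is at most $\frac{s+1}2Q$. We then return to $G$ by the fibre counting argument of Guivarc'h \cite{Gui73}.

\begin{proof}[Proof of Theorem \ref{UpperTheorem}]
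Let $g$ be a left-invariant Riemannian metric on $G$, and let $\tau$ be an indeterminate. Since $[\fr g^j,\fr g^k]\subseteq\fr g^{j+k}$, the space
\[
\widehat{\fr g}:=\tau\fr g^1\oplus\tau^2\fr g^2\oplus\dots\oplus\tau^s\fr g^s
\]
is a subalgebra of $\fr g\otimes\R[\tau]$. Since $[\fr g^1,\fr g^k]=\fr g^{k+1}$, it is the Lie algebra of a Carnot group $\widehat G$ with layers $\tau^k\fr g^k$. Writing $n_j:=\dim(\fr g^j/\fr g^{j+1})$, we find that its homogeneous dimension is
\[
\widehat Q=\sum_{k=1}^sk\dim\fr g^k=\sum_{j=1}^s\frac{j(j+1)}2\,n_j\leq\frac{s+1}2\,Q.
\]

Give the first layer $\tau\fr g$ the inner product $g$, and let $\widehat B(r)$ be the open ball of radius $r$ about the identity for the resulting Carnot--Carath\'eodory distance. By dilation, its Haar measure $\widehat\mu(\widehat B(r))$ is a positive constant times $r^{\widehat Q}$.

Evaluation at $\tau=1$ induces a surjective homomorphism $\varphi:\widehat G\to G$, whose differential maps the first layer isometrically onto $\fr g$. Horizontal curves in $\widehat G$ thus project to curves of the same length, and every piecewise smooth curve in $G$ has a horizontal lift. Hence $\varphi(\widehat B(r))$ is the $g$-ball of radius $r$ about $e$.

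Let $\nu$ be the Haar measure on $\ker\varphi$ for which $\widehat\mu$ is obtained by integrating first over the cosets of $\ker\varphi$ and then over $G$. Fix $r>0$, and set $\Omega:=\widehat B(2r)\cap\ker\varphi$. If $h\in\widehat B(2r)$, then $h\Omega\subseteq\widehat B(4r)$. Therefore,
\[
\widehat\mu(\widehat B(4r))\geq V_g(2r)\,\nu(\Omega).
\]
If $h\in\widehat B(r)$, then $\widehat B(r)\cap h\ker\varphi\subseteq h\Omega$. Therefore,
\[
\widehat\mu(\widehat B(r))\leq V_g(r)\,\nu(\Omega).
\]
Dividing the two inequalities, we conclude that
\[
\frac{V_g(2r)}{V_g(r)}\leq4^{\widehat Q}\leq2^{(s+1)Q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{NSW85}

\bibitem[BL26]{BL26} C. Bi and H.-Q. Li, \emph{Uniform volume estimates and maximal functions on generalized Heisenberg-type groups}, arXiv:2604.14715 (2026).

\bibitem[BZ26]{BZ26} C. Bi and Y. Zhang, \emph{Left-invariant metrics on step-two Carnot groups are uniformly doubling}, arXiv:2608.06974 (2026).

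\bibitem[Bro70]{Bro70} R. W. Brockett, \emph{Finite Dimensional Linear Systems}, Wiley, New York, 1970.

\bibitem[EGS18]{EGS18} N. Eldredge, M. Gordina and L. Saloff-Coste, \emph{Left-invariant geometries on $SU(2)$ are uniformly doubling}, Geom. Funct. Anal. 28 (2018), 1321--1367.

\bibitem[EGS26]{EGS26} N. Eldredge, M. Gordina and L. Saloff-Coste, \emph{Uniform doubling for nilpotent Lie groups}, arXiv:2611.39365 (2026).

\bibitem[Gro96]{Gro96} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, Basel, 1996, 79--323.

\bibitem[Gui73]{Gui73} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem[Kar94]{Kar94} R. Karidi, \emph{Geometry of balls in nilpotent Lie groups}, Duke Math. J. 74 (1994), 301--317.

\bibitem[NSW85]{NSW85} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

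\bibitem[RS76]{RS76} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\end{thebibliography}

\end{document}
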